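\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Lifespan of potential flows near a corner]{The exact lifespan of unsteady potential flows near a space corner with perturbed walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lifespan; potential flow equations; corner singularity; co-normal boundary condition; radiation field}

\begin{abstract}
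We determine how long a small disturbance of a polytropic gas at rest remains classical near a 2-D corner of any angle $\omega<\pi$. The data are smooth and of size $\ep$. The walls are arbitrary perturbations of straight lines of size $\ep$ in $W^{6,\infty}$, with no flatness at the corner and no decay at infinity. For all nontrivial data compactly supported inside the domain, the lifespan satisfies $\ep\sqrt{T_\ep}\to\tau_*\in(0,\infty)$, where $\tau_*$ is given by the radiation field of the straight corner. For a right angle with walls flat to third order, Fang, Xiang and Xiao had proved existence on a short time interval. We also remove the flatness assumption from their $H^4$ theorem, and show that the rest state is unstable when $\omega>\pi$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper studies the time of existence of small inviscid compressible flows confined by two walls that meet at a corner. The flow is isentropic and irrotational, so the density $\rho$ and the velocity potential $\Phi$ obey
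\begin{equation}\label{euler}
\p_t\rho+\operatorname{div}(\rho\nabla\Phi)=0,\qquad
\p_t\Phi+\frac12|\nabla\Phi|^2+\frac{\rho^{\gamma-1}-1}{\gamma-1}=0 .
\end{equation}
Here $\gamma>1$, the sonic speed is $c=\rho^{(\gamma-1)/2}$, and units are chosen so that $\rho=c=1$ at rest. Put $\kappa=\gamma+1$, $\p=(\p_t,\nabla)$ and $\Box=\p_t^2-\Delta$. Repeated Greek indices run over $0,1,2$, and Latin ones over $1,2$. Bernoulli's law expresses $\rho$ in terms of $\p\Phi$, and \eqref{euler} becomes $\N(\Phi)=0$, where
\begin{equation}\label{N}
\N(\Phi):=\p_\alpha J^\alpha(\p\Phi)=\Box\Phi+a^{\alpha\beta}(\p\Phi)\p_{\alpha\beta}\Phi,\qquad J=(1-\rho,-\rho\nabla\Phi).
\end{equation}
The $a^{\alpha\beta}$ are analytic near $0$ and vanish at $0$. The Jacobian $G=(G^{\alpha\beta})$ of $J$ is symmetric, with quadratic form $\rho c^{-2}[(\zeta_0+\nabla\Phi\cdot\zeta')^2-c^2|\zeta'|^2]$. Expanding $\rho$ gives
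\begin{equation}\label{expand}
\N(\Phi)=(1-\Phi_t)\Box\Phi+Q(\Phi)+O(|\p\Phi|^2)\p^2\Phi,\qquad
Q(\Phi)=\p_t\Big(|\nabla\Phi|^2+\frac{\gamma-1}2\Phi_t^2\Big).
\end{equation}

Let $\Omega=\{0<\theta<\omega\}$ be a sector in polar coordinates $(r,\theta)$. For $i=1,2$, let $\mathbf t_i$ be the direction of its $i$-th side and $\mathbf n_i$ the inner normal. The gas fills the perturbed sector $\D$ bounded by the walls
\[
\Gamma_i=\{\xi\mathbf t_i+\W_i(\xi)\mathbf n_i:\xi\ge0\},\qquad \W_i(0)=0 .
\]
We write $\|\W\|=\|(\W_1,\W_2)\|_{W^{6,\infty}(\mathbb R^+)}$. With the slip condition, the problem reads
\begin{equation}\label{P}
\N(\Phi)=0\ \text{ in }\D,\qquad \p_n\Phi=0\ \text{ on }\Gamma_1\cup\Gamma_2,\qquad (\Phi,\Phi_t)|_{t=0}=(\Phi_0,\Phi_1).
\end{equation}

Fang, Xiang and Xiao \cite{FXX} solved \eqref{P} in $H^4$ on a short time interval. They assume that $\omega=\pi/2$, that $\W_i'(0)=\W_i''(0)=\W_i'''(0)=0$, and that $\|\W\|$ and the compactly supported data are of size $\ep$. Their result leads to the following question.

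\medskip\noindent
\textbf{Problem 1.} Let the walls and the data be perturbations of size $\ep$ of the straight corner and the rest state. For which angles does the flow stay classical and close to rest, and for how long?
\medskip

Our main result, Theorem \ref{main}, gives the exact asymptotic lifespan $\tau_*^2\ep^{-2}$ for every $\omega<\pi$. Theorem \ref{reflex} shows that stability fails for $\omega>\pi$.

Besides \cite{FXX}, local existence near corners was proved by Gazzola--Secchi \cite{GS} for right angles under symmetry assumptions, and by Godin \cite{Godin} for small angles. In the whole space, John \cite{John} and H\"ormander \cite{Hor} bounded the lifespan from below in terms of the radiation field. Alinhac \cite{Al99} proved that the bound is sharp under a nondegeneracy condition, which Klainerman--Wang--Yang--Yu \cite{KWYY} removed for 3-D irrotational flows. Outside a smooth compact convex planar obstacle, Hou--Yin--Yuan \cite{HYY} obtained the lower bound $\ep^{-2+\delta}$ for the Neumann problem; see Ding--Hou--Yin \cite{DHY} for the sharp lifespan in exterior domains. For corners that protrude into the gas, obstructions to regular self-similar or steady flows were found in \cite{CFHX,Elling}.

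There are three difficulties. First, $\nabla^2\Phi$ is in general unbounded at an obtuse corner. We therefore differentiate only in time and recover space derivatives from elliptic estimates, as in \cite{DH}. We keep the divergence form, which expresses the co-normal structure observed in \cite{FXX}.

Second, the walls do not straighten at infinity, so they scatter the wave front during its whole life. This adds to H\"ormander's approximate solution an error of size $\ep$ in $L^1_tL^2_x$, while the energy method tolerates only $o(\ep^2)$. The main part of this error turns out to be a derivative along the light rays that follow the wall. Alinhac's ghost weight \cite{Al01} then reduces its effect to $\ep^2|\log\ep|$. The remaining gap is closed by Strichartz estimates on short time intervals, a device used in \cite{BC}.

Third, the breakdown has to be proved without nondegeneracy. We use the convexity of the momentum flux, an idea of Sideris \cite{Sid} (see also \cite{Ram}), to show that a scaling limit of the flow is a subsolution of a Hamilton--Jacobi equation. Past the time $\tau_*$ this is incompatible with the domain of determinacy of a classical solution.

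Section \ref{s2} states the results. Sections \ref{s3} and \ref{s4} contain the decay and energy estimates, and Section \ref{s5} the local theory. The lower and upper bounds for the lifespan are proved in Sections \ref{s6} and \ref{s7}. Section \ref{s8} treats $\omega>\pi$.

\section{Coordinate transformation and main results}\label{s2}

Unless stated otherwise, $0<\omega<\pi$ and $\|\W\|\le\delta_*$, where $\delta_*=\delta_*(\omega)$ is small. Constants never depend on $\W$, $\ep$ or $t$. Fix $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $h(z)=z\chi_0(z)$.

Near the corner, consider the map
\[
y=y^1\mathbf t_1+y^2\mathbf t_2\ \longmapsto\ y+\W_1(y^1)\mathbf n_1+\W_2(y^2)\mathbf n_2 .
\]
Far from the corner, consider the map that is given near the $i$-th side by
\begin{equation}\label{T}
y=\xi\mathbf t_i+z\mathbf n_i\ \longmapsto\ y+\chi_0(z)\W_i(\xi)\mathbf n_i
\end{equation}
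and is the identity elsewhere. The two maps agree on the sides. Gluing them by a radial cutoff gives a diffeomorphism $\T:\overline\Omega\to\overline\D$ with $\|\T-\mathrm{id}\|_{W^{6,\infty}}\lesssim\|\W\|$. For a large fixed $R$, it is given by \eqref{T} in the strips $\Sigma_i=\{\xi\ge R,\ 0\le z\le1\}$, and it is the identity outside $B_{R+1}\cup\Sigma_1\cup\Sigma_2$.

We call $\Phi$ \emph{classical} on $[0,T]$ if
\[
\Phi,\Phi_t\in C^1([0,T]\times\overline\D),\qquad \Phi\in C^2([0,T]\times(\overline\D\setminus\{0\})),\qquad \rho>0,\qquad \p_n\Phi=0 .
\]
The \emph{lifespan} is the supremum of the $T$ for which \eqref{P} has a classical solution on $[0,T]$.

Fix $0<s<\min\{1/2,\pi/\omega-1\}$, write $w^{(k)}=\p_t^kw$, and set
\begin{align*}
N(w)&=\|\p w\|_{H^{1+s}}+\|\p w^{(1)}\|_{H^{1+s}}+\|\p w^{(2)}\|_{H^1}+\|\p w^{(3)}\|_{L^2},\\
M(w)&=\|\p w\|_{L^\infty}+\|\p w^{(1)}\|_{L^\infty}+\|\p w^{(2)}\|_{L^4}\lesssim N(w).
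\end{align*}
These norms are taken over $\D$ at a fixed time. Let $X_T$ be the set of $w\in L^\infty(0,T;L^2)$ with $N(w)\in L^\infty(0,T)$ and $\p_nw=0$. A subscript $N$ on a Sobolev space denotes the Neumann condition.

For small data in $H^4\times H^3$, the equation determines the formal derivatives $\Phi_k=\p_t^k\Phi|_{t=0}\in H^{4-k}$, $k\le4$. The data are \emph{compatible} if $\p_n\Phi_k=0$ for $k=0,1,2$. We first state the local result on which the rest is built.

\begin{thm}\label{local}
There are $\ep_0,c_0,C>0$ with the following property. If the data are compatible and $\|\Phi_0\|_{H^4}+\|\Phi_1\|_{H^3}\le\ep\le\ep_0$, then \eqref{P} has a unique classical solution on $[0,c_0/\ep]$, and $N(\Phi)\le C\ep$. If $\omega=\pi/2$ and $\W_1'(0)=\W_2'(0)=0$, then also
\begin{equation}\label{H4}
\sum_{k=0}^3\|\p\Phi^{(k)}\|_{H^{3-k}}\le C\ep .
\end{equation}
\end{thm}

This contains the main theorem of \cite{FXX}, without the conditions $\W_i''(0)=\W_i'''(0)=0$ and without compact support.

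Now let $\phi_0,\phi_1\in C_c^\infty(\Omega)$, and enlarge $R$ so that $B_R$ contains their supports. Let $u$ be the finite energy solution of
\begin{equation}\label{lin}
\Box u=0\ \text{ in }\Omega,\qquad \p_nu=0\ \text{ on }\p\Omega,\qquad (u,u_t)|_{t=0}=(\phi_0,\phi_1).
\end{equation}
Lemma \ref{rad} below allows us to define its radiation field $F$ and the number $\tau_*$ by
\[
F(\sigma,\theta)=\lim_{r\to\infty}r^{1/2}u(r-\sigma,r,\theta),\qquad
\frac1{\tau_*}=(\gamma+1)\max_{\sigma,\theta}\big(-F_{\sigma\sigma}\big).
\]

\begin{thm}\label{main}
Let $0<\omega<\pi$, and let $\phi_0,\phi_1\in C_c^\infty(\Omega)$ be not both zero. Then $0<\tau_*<\infty$. For each small $\ep$ choose any walls with $\|\W\|\le\ep$, and let $T_\ep$ be the lifespan for the data $(\ep\phi_0,\ep\phi_1)$. Then
\[
\lim_{\ep\to0}\ep\sqrt{T_\ep}=\tau_* .
\]
Moreover, if $\tau_1<\tau_*$ and $\ep$ is small, then for $t\le\tau_1^2\ep^{-2}$
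\begin{equation}\label{bounds}
N(\Phi)\le C\ep,\qquad |\p\Phi|+|\p\Phi_t|\le C\ep\jb t^{-1/2}+C\ep^2|\log\ep| .
\end{equation}
If $\omega=\pi/2$ and $\W_i'(0)=0$, then \eqref{H4} holds on this interval too.
\end{thm}

\begin{thm}\label{reflex}
Let $\pi<\omega<2\pi$ and $\W=0$. Put $\nu=\pi/\omega$ and $Z=K_\nu(r)\cos\nu\theta$, where $K_\nu$ is the Macdonald function. Suppose that $\phi_0,\phi_1\in C_c^\infty(\Omega)$ satisfy $\int_\Omega(\phi_0+\phi_1)Z\ne0$. There are $\delta_0=\delta_0(\gamma)>0$ and $T_1<\infty$ with the following property. For every $B>0$ and all sufficiently small $\ep$, the data $(\ep\phi_0,\ep\phi_1)$ have no classical solution on $[0,T_1]$ with $|\p\Phi|\le\delta_0$ and $|\p\Phi_t|\le B$.
\end{thm}

\begin{rmk}
Dilating the data makes $T_1$ as small as we like, so even short time stability fails for $\omega>\pi$. Theorem \ref{main} requires smooth data that initially vanish near the walls; for general $H^4$ data we prove only the lower bound $c_0/\ep$. We do not describe the singularity that forms at $T_\ep$.
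\end{rmk}

\section{The linearized problem (I): elliptic and decay estimates}\label{s3}

\begin{lem}\label{ell}
Let $m\in\{0,s\}$.

\textup{(i)} The map $v\mapsto((1-\Delta)v,\p_nv|_{\Gamma_1},\p_nv|_{\Gamma_2})$ is an isomorphism from $H^{2+m}(\D)$ onto $H^m(\D)\times\prod_iH^{1/2+m}(\Gamma_i)$.

\textup{(ii)} For $v\in H_N^{2+m}$ we have $\|\nabla v\|_{H^{1+m}}\lesssim\|\Delta v\|_{H^m}+\|\nabla v\|_{L^2}$. The same holds with the left side taken on a ball and the right side on the doubled ball.

\textup{(iii)} If $\omega=\pi/2$ and $\W_i'(0)=0$, then also for $m=1,2$ the map $1-\Delta:H_N^{2+m}\to H^m$ is an isomorphism and \textup{(ii)} holds.
\end{lem}

\begin{proof}
For $\D=\Omega$, (i) is the shift theorem for the Neumann problem at a convex corner, valid for $0\le m<\min\{1/2,\pi/\omega-1\}$; see \cite{Gris,Dauge} and also \cite{MR}. After pulling back by $\T$, the general case is a small perturbation in operator norm. For (ii), apply (i) to $\chi(v-\bar v)$, where $\chi$ is a cutoff to a ball and $\bar v$ is the local mean. Then use Poincar\'e's inequality, first for $m=0$, and sum over a cover by unit balls.

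For (iii), first let $(1-\Delta)v=f$ in the quadrant. Even reflection in both axes settles $m=0,1$. If $f\in H^2$, the mixed derivative $\p_{12}$ of its even extension lies in $L^2(\mathbb R^2)$, so $\p_{12}v\in H^2$. The equation then controls $\p_1^4v$ and $\p_2^4v$ in the quadrant.

In $\D$, let $(\eta_1,\eta_2)=\T^{-1}(x)$. Let $b_1(\eta_1)$ be the value of $\nabla\eta_1\cdot\nabla\eta_2/|\nabla\eta_2|^2$ on $\{\eta_2=0\}$. It vanishes at $0$ because the angle is right. Thus $y_1=\eta_1-h(\eta_2)b_1(\eta_1)$ vanishes on one wall and has zero normal derivative on the other. Define $y_2$ symmetrically. The coordinates $(y_1,y_2)$ are $W^{5,\infty}$-close to the identity. They turn $\D$ into the quadrant and $\p_nv=0$ into the flat Neumann condition. So the isomorphism follows by perturbation. For the estimate (ii), use cutoffs $\chi(y_1)\tilde\chi(y_2)$ whose factors are constant near $0$.
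\end{proof}

Put $\sigma=r-t$ and $q=R+1-\sigma$. In the wave zone $\mathcal Z=\{t\ge1,\ t/4\le r\le t+R\}$ we use the coordinates $(r,\sigma,\theta)$. We write $S(m)$ for a function whose derivatives $(r\p_r)^i(q\p_\sigma)^j\p_\theta^l$ are all $O(m)$. Functions on $\Omega$ are extended to be even and $2\omega$-periodic in $\theta$.

\begin{lem}\label{rad}
The solution $u$ of \eqref{lin} is smooth in $t$ with values in $H_N^{2+s}(\Omega)$, and is smooth for $r>0$. The field $F$ is smooth and vanishes for $\sigma\ge R$. In $\mathcal Z$,
\begin{equation}\label{wave}
F=S(q^{-1/2}),\qquad u=r^{-1/2}F+S(r^{-3/2}q^{1/2}).
\end{equation}
For all $\alpha$, $k$ and $R'$,
\begin{equation}\label{int}
|\p^\alpha\p u|\lesssim\jb t^{-2}\quad(1\le r\le t/2),\qquad
\|\p u^{(k)}\|_{H^{1+s}(\Omega\cap B_{R'})}\lesssim\jb t^{-2}.
\end{equation}
If the data are not both zero, then $0<\tau_*<\infty$.
\end{lem}

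\begin{proof}
Consider a Neumann solution $v$ of $\Box v=g\in C_c^\infty(\mathbb R\times\Omega)$ that vanishes before, or after, the support of $g$. By Lemma \ref{ell} it is smooth in $t$ with values in $H^{2+s}\subset W^{1,\infty}$. The solution operator commutes with time translations and with the projections onto $\cos(n\pi\theta/\omega)$, and it is homogeneous under dilations. Hence $\p_t^k(t\p_t+r\p_r)^j\p_\theta^{2l}v$ is a solution of the same kind. Interpolating in $\theta$, we find that on bounded time intervals
\begin{equation}\label{con}
\p_t^k(r\p_r)^j\p_\theta^lv\ \text{ and its gradient are bounded, for all }k,j,l .
\end{equation}

We now use the conformal method, as in \cite{Fr}. Let $\beta(t)$ rise from $0$ to $1$ inside $(0,1)$, before $u$ reaches $\p\Omega$. Then $g=\Box(\beta u)\in C_c^\infty(\mathbb R\times\Omega)$ is supported in $q\ge1$. Let $t'=t+R+1$ and $p=t'+r$, so that $q=t'-r$. The inversion $I(t',x)=(\tilde t,\tilde x)=(t',x)/(pq)$ of the cone $t'>r$ preserves the sector and the Neumann condition. It satisfies
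\[
\tilde t+\tilde r=1/q,\qquad \tilde t-\tilde r=1/p,\qquad
\Box\big[(pq)^{-1/2}v\circ I\big]=(pq)^{-5/2}(\Box v)\circ I .
\]
Let $v$ solve $\Box v=((pq)^{5/2}g)\circ I$ and vanish for large $\tilde t$. It is supported in $\tilde t+\tilde r\le1$, so uniqueness gives $\beta u=(pq)^{-1/2}v\circ I$.

In $\mathcal Z$ we have $r^{1/2}u=\tilde r^{1/2}v$ and $\tilde r\approx1/q$. Regard $\tilde r^{1/2}v$ as a function of $1/q$, $1/p$ and $\theta$. By \eqref{con}, a derivative of order $j$ in the first two variables and of any order in $\theta$ is $O(q^{j-1/2})$, down to $1/p=0$. The value at $1/p=0$ is $F$, and Taylor's formula gives \eqref{wave}.

For $r\le t/2$, the fields $t'\p_t$ and $r\p_r$ are combinations of $\tilde t\p_{\tilde t}$ and $\tilde r\p_{\tilde r}$ with coefficients smooth in $r/t'$. So \eqref{con} gives $|\p(t'\p_t)^k(r\p_r)^j\p_\theta^lu|\lesssim\jb t^{-2}$ there. With Lemma \ref{ell}(ii), this yields \eqref{int}.

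These bounds show that the conserved energy $\|\p u\|_{L^2}^2$ equals $2\int_0^\omega\!\int F_\sigma^2\,d\sigma\,d\theta$. For nontrivial data, $F_\sigma$ is therefore not identically zero. It tends to $0$ as $\sigma\to\pm\infty$, so $F_{\sigma\sigma}$, which also decays, has a negative minimum.
\end{proof}

The next lemma gains a power of $\ep$ over the Sobolev inequality $M\lesssim N$, on average in time. It uses the following case of the Strichartz estimates of Blair--Ford--Marzuola \cite{BFM}. Every Neumann solution of $\Box v=0$ in $\Omega$ satisfies
\begin{equation}\label{str}
\|v\|_{L^6(\mathbb R\times\Omega)}\lesssim\|(-\Delta_N)^{1/4}v(0)\|_{L^2}+\|(-\Delta_N)^{-1/4}v_t(0)\|_{L^2}.
\end{equation}

\begin{lem}\label{gain}
There is $\vartheta>0$ with the following property. Let $\|\W\|\le\ep$ and $T\lesssim\ep^{-2}$. Let $w\in X_T$ satisfy $N(w)\le A$, and $\|\Box w\|_{L^2}\lesssim\ep^{1/2}A$ for $t\ge1/\ep$. Then $\int_0^TM(w)\,dt\lesssim\ep^{\vartheta-2}A$.
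\end{lem}

\begin{proof}
We may take $A=1$. Call a bounded function $\psi(t)\ge0$ \emph{negligible} if $\ep^2\int_0^T\psi$ is bounded by a positive power of $\ep$. Positive powers of negligible functions are negligible, and time intervals of length $1/\ep$ may be ignored. Let $\|f\|_*$ be the supremum of the $L^2$ norms of $f$ over unit balls. Interpolation on such balls gives
\[
\|f\|_{L^\infty}\lesssim\|f\|_*^{\lambda}\|f\|_{H^{1+s}}^{1-\lambda}\ \text{ for some }\lambda>0,\qquad
\|f\|_{L^4}^2\lesssim\|f\|_*\|f\|_{H^1}.
\]
So it suffices to show that $\|\p w^{(k)}\|_*$ is negligible for $k\le2$.

On $\p\Omega$ we have $\p_n(w\circ\T)=O(\ep)\cdot\nabla(w\circ\T)$. By Lemma \ref{ell}(i) there is $l$ with $\|l^{(k)}\|_{H^2}\lesssim\ep$ for $k\le2$, such that $v=w\circ\T+l$ satisfies the Neumann condition on $\p\Omega$. Then $\|\Box v\|_{L^2}\lesssim\ep^{1/2}$ for $t\ge1/\ep$.

On a time interval of length $\ep^{-1/4}$, let $v^0$ be the free wave with the same data as $v$ at the left end. The energy inequality gives $\|\p(v-v^0)\|_{L^2}\lesssim\ep^{1/4}$. Since $\|\p v\|_{H^1}\lesssim1$, \eqref{str} gives $\|v^0_t\|_{L^6_{t,x}}\lesssim1$. The mean of $\|v_t\|_*$ over the interval is thus $O(\ep^{1/24})$, and $\|w^{(1)}\|_*$ is negligible. For $k=1,2$ and $d>0$, Taylor's formula gives
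\[
\|w^{(k+1)}(t)\|_*\lesssim d^{-1}\big(\|w^{(k)}(t)\|_*+\|w^{(k)}(t+d)\|_*\big)+d .
\]
Taking for $d$ small positive powers of $\ep$, we see that $\|w^{(2)}\|_*$ and $\|w^{(3)}\|_*$ are negligible. By interpolation with the $H^2$ bounds, so are $\|\nabla w^{(1)}\|_*$ and $\|\nabla w^{(2)}\|_*$.

Finally, let $\bar v$ be the mean of $v$ over $[t,t+d]$. Then $\|\Delta\bar v\|_{L^2}\lesssim d^{-1}+\ep^{1/2}$. In the sector, Lemma \ref{ell}(ii) and scaling give $\|\nabla^2\bar v\|_{L^2}\lesssim\|\Delta\bar v\|_{L^2}$. Ladyzhenskaya's inequality bounds $\nabla\bar v$ in $L^4$, and hence
\[
\|\nabla v(t)\|_*\lesssim(d^{-1}+\ep^{1/2})^{1/2}+\int_t^{t+d}\|\nabla v^{(1)}\|_* .
\]
Taking for $d$ a small negative power of $\ep$ shows that $\|\nabla w\|_*$ is negligible.
\end{proof}

\section{The linearized problem (II): energy estimates}\label{s4}

For a symmetric matrix field $G$, put $P^\alpha=v_tG^{\alpha\beta}\p_\beta v-\frac12\delta^\alpha_0G(\p v,\p v)$. Then
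\begin{equation}\label{id}
\p_\alpha P^\alpha=v_t\,\p_\alpha(G^{\alpha\beta}\p_\beta v)-\tfrac12G_t(\p v,\p v).
\end{equation}
Only the time derivative of $G$ appears in the last term. If $G$ is close to $\operatorname{diag}(1,-1,-1)$, then $P^0\approx|\p v|^2$. Below, $\delta_0$ denotes a small constant.

\begin{lem}\label{uniq}
Let $\Phi,\tilde\Phi$ be classical on $[t_0,t_1]$, with $|\p\tilde\Phi|\le\delta_0$. Let $\mathcal G=\{\ell\le0\}$, where $\ell$ is continuous, is $C^1$ near $\{\ell=0\}$, and satisfies
\begin{equation}\label{space}
\ell_t+\nabla\tilde\Phi\cdot\nabla\ell>\tilde c\,|\nabla\ell|\quad\text{on }\{\ell=0\}.
\end{equation}
Suppose that $\N(\Phi)=\N(\tilde\Phi)$ in $\mathcal G$ and that the Cauchy data agree on $\mathcal G\cap\{t=t_0\}$. Then $\Phi=\tilde\Phi$ in $\mathcal G$. This holds also for $\omega>\pi$.
\end{lem}

\begin{proof}
Intersect $\mathcal G$ with a cone $r+2t\le L$, which also satisfies \eqref{space}. The resulting set is compact, and its sections shrink because $\ell_t>0$ on $\{\ell=0\}$. Let $t_2$ be the last time up to which $v=\Phi-\tilde\Phi$ and $\p v$ vanish in it, and suppose $t_2<t_1$. Shortly after $t_2$, $\p v$ is small and
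\[
\p_\alpha(\bar G^{\alpha\beta}\p_\beta v)=0,\qquad \bar G=\int_0^1G(\p\tilde\Phi+\lambda\p v)\,d\lambda ,
\]
with $\bar G_t$ bounded. The lateral boundary is spacelike for $\bar G$ and $\p_t$ is timelike, so the outgoing flux of $P$ through it is nonnegative. The flux through the walls is $v_t(J^i(\p\Phi)-J^i(\p\tilde\Phi))n_i=0$. The flux through a shrinking arc around the corner tends to zero, since $P$ is bounded. Now \eqref{id} and Gronwall's inequality give $v=0$ beyond $t_2$, a contradiction.
\end{proof}

In particular, comparison with $\tilde\Phi=0$ shows that a classical solution with data supported in $B_R$ vanishes for $\sigma\ge R$.

Let $\|f\|_Y=\|f\|_{H^s}+\|f^{(1)}\|_{H^s}+\|f^{(2)}\|_{L^2}$, so that $\|\p^2w\|_Y\lesssim N(w)$. In two dimensions, $H^{1+s}$ multiplies $H^m$ for $0\le m\le1+s$, and $H^1\cdot H^s\subset L^2$. Hence $\|a\|_{H^{1+s}}+\|a^{(1)}\|_{H^{1+s}}+\|a^{(2)}\|_{H^1}$ is an algebra norm that bounds multiplication on $Y$. Expanding $a^{\alpha\beta}$ in its power series, we obtain for $N(\Psi)+N(w)\le\delta_0$
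\begin{equation}\label{prod}
\|\N(\Psi+w)-\N(\Psi)-\Box w\|_Y\lesssim(N(\Psi)+N(w))N(w).
\end{equation}

\begin{prop}\label{energy}
Let $\Psi\in C^\infty([0,T];H_N^{2+s})$ and $b=\sum_{k\le4}\|\p\Psi^{(k)}\|_{L^\infty}$. Let $w\in X_T$ satisfy $b+N(\Psi)+N(w)\le\delta_0$ and
\[
\N(\Psi+w)-\N(\Psi)=-\R,\qquad \R=\R_0+\p_\alpha g^\alpha .
\]
Here $\R_0$ and $g=(g^0,\mathbf g)$ are smooth in $t$ with values in $H^s$ and $H^{1+s}$, and $\mathbf g$ is tangent to the walls. With $e_r=x/r$, let $\eta>0$ be an upper bound for
\begin{multline*}
\limsup_{t\to0}N(w)+\sup_t\|\R\|_Y+\sum_{k\le3}\|\R_0^{(k)}\|_{L^1_tL^2}\\
+\sum_{k\le4}\Big(\|g^{(k)}\|_{L^\infty_tL^2}+\|\jb\sigma g^{(k)}\|_{L^2_tL^2}+\|(g^0-e_r\cdot\mathbf g)^{(k)}\|_{L^1_tL^2}\Big).
\end{multline*}
Then $N(w)\le C\eta\exp\big(C\int_0^T(b+M(w))\,dt\big)$ on $[0,T]$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $E=\sum_{k\le3}\|\p w^{(k)}\|_{L^2}$. Apply Lemma \ref{ell}(ii) to $\Delta w^{(k)}=w^{(k+2)}-\Box w^{(k)}$ for $k=2,1,0$. This gives $N(w)\lesssim E+\|\Box w\|_Y$. By \eqref{prod},
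\begin{equation}\label{NE}
N(w)\lesssim E+\eta .
\end{equation}

\textbf{Step 2.} Let $\Phi=\Psi+w$ and $G=G(\p\Phi)$. For $k\le3$ define $H_k$ by
\[
\p_t^k\big[J(\p\Phi)-J(\p\Psi)\big]=G\,\p w^{(k)}+H_k .
\]
By the chain rule and the mean value theorem, $|H_k|+|\p_tH_k|$ is bounded by a sum of products of the factors $|\p w^{(j)}|$, $j\le3$, and $|\p\Psi^{(j)}|$, $j\le4$. Each product has at least two factors, at least one of which involves $w$, and its orders $j$ add up to at most $4$. If $\p w^{(2)}$ occurs twice, we put both copies in $L^4$. Otherwise we put the highest factor of $w$ in $L^2$ and the others in $L^\infty$. Thus
\begin{equation}\label{H}
\|H_k\|_{L^2}+\|\p_tH_k\|_{L^2}\lesssim(b+M(w))N(w).
\end{equation}

\textbf{Step 3.} Put $v=w^{(k)}$ and $V=H_k+g^{(k)}$. Then
\[
\p_\alpha(G^{\alpha\beta}\p_\beta v+V^\alpha)=-\R_0^{(k)}
\]
holds weakly, with zero flux through the walls. Let $\mu=2+\arctan\sigma$, so that $\mu'=\jb\sigma^{-2}$, and let $\bar\p v=\nabla v+e_rv_t$. Test the equation with $\mu v_t$, use \eqref{id}, and integrate the term $\mu V^i\p_iv_t$ by parts in time. For $e_k=\int\mu(P^0-V^i\p_iv)\,dx$ we get
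\begin{equation}\label{ek}
\frac{de_k}{dt}=\int P^\alpha\p_\alpha\mu+\int\mu'V^i\bar\p_iv-\int\mu\Big(\R_0^{(k)}v_t+\tfrac12G_t(\p v,\p v)+V_t^\alpha\p_\alpha v\Big).
\end{equation}
To justify this for $k=3$, mollify the equation in $t$. This adds to $V$ the commutator of $G$ with the mollifier, applied to $\p v$. Since $G_t$ is bounded, Friedrichs' lemma shows that the commutator tends to $0$ in $H^1_{\rm loc}(0,T;L^2)$. So \eqref{ek} holds in the sense of distributions.

We have
\begin{align*}
P^\alpha\p_\alpha\mu&=-\tfrac12\mu'|\bar\p v|^2+O(|\p\Phi||\p v|^2),\\
(g^\alpha)^{(k+1)}\p_\alpha v&=(g^0-e_r\cdot\mathbf g)^{(k+1)}v_t+\mathbf g^{(k+1)}\cdot\bar\p v .
\end{align*}
The negative term absorbs the products of $\mathbf g$ with $\bar\p v$, at the cost of $C\sum_{j\le4}\|\jb\sigma g^{(j)}\|_{L^2}^2$. By \eqref{NE} and \eqref{H}, the quantity $\mathcal E=\sum_ke_k+C_0\eta^2$ is comparable to $(E+\eta)^2$ if $C_0$ is large and $\delta_0$ is small. It satisfies
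\[
\mathcal E'\lesssim(b+M(w))\mathcal E+\alpha_1\mathcal E^{1/2}+\alpha_2,\qquad
\int_0^T\alpha_1\lesssim\eta,\quad\int_0^T\alpha_2\lesssim\eta^2 .
\]
Divide by $\mathcal E\gtrsim\eta^2$, integrate, and use \eqref{NE}.
\end{proof}

\section{The nonlinear problem (I): proof of Theorem \ref{local}}\label{s5}

A \emph{jet} is an element $(\Phi_0,\dots,\Phi_4)$ of $H_N^{2+s}\times H_N^{2+s}\times H_N^2\times H^1\times L^2$, regarded as a list of time derivatives at one time. A small jet determines $N(\Phi)$ and the values of $\p_t^k\N(\Phi)$, $k\le2$. By \eqref{prod}, these values depend continuously on the jet in the norm of $Y$.

\begin{prop}\label{exist}
Let $\ep$ be small and $T\le c_0/\ep$. Let $f\in C^\infty([0,T];H^s)$ satisfy $\sum_{k\le3}\|f^{(k)}\|_{H^s}\le\ep^2$. Take a jet with $N\le\ep$ for which $\p_t^k\N(\Phi)=f^{(k)}(0)$, $k\le2$. Then $\N(\Phi)=f$ has a solution in $X_T$ with $N(\Phi)\lesssim\ep$ and $\Phi^{(k)}(0)=\Phi_k$ for $k\le3$. If $f$ is Lipschitz, the solution is classical.
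\end{prop}

\begin{proof}
Let $P_n=\mathbf 1_{[0,n]}(-\Delta_N)$. By interpolation and Lemma \ref{ell}, $H^s$ and the five spaces above are domains of powers of $1-\Delta_N$. On each of them $P_n$ is uniformly bounded and converges strongly to the identity.

Let $q_k$, $k\le2$, be the value of $\p_t^k(\N-f)$ on the projected jet $(P_n\Phi_j)_{j\le4}$. Then $(q_0,q_1,q_2)\to0$ in $H^s\times H^s\times L^2$ as $n\to\infty$. Put
\[
f_n=f+\chi_0(t)(q_0+tq_1)+\tfrac12t^2\chi_0(nt)P_nq_2 .
\]
Since $\|P_nq_2\|_{H^s}\lesssim n\|q_2\|_{L^2}$, we have
\[
\sup_t\|f_n-f\|_Y+\sum_{k\le3}\|(f_n-f)^{(k)}\|_{L^1_tL^2}\to0 .
\]

As $G^{00}$ is close to $1$, the equation $P_n\N(\Phi^n)=P_nf_n$ is a smooth second order ODE in the Hilbert space $P_nL^2$. Solve it with data $(P_n\Phi_0,P_n\Phi_1)$. By the choice of $f_n$, the derivatives of $\Phi^n$ at $t=0$ form the projected jet.

The proof of Proposition \ref{energy} applies to $\Phi^n$ with $\Psi=0$, $g=0$ and $\mu=1$. Indeed, $P_n$ commutes with $\Box$ and is bounded on $Y$, and the test functions $\p_t^{k+1}\Phi^n$ lie in $P_nL^2$. Hence $N(\Phi^n)\le C\ep\exp(C\int N(\Phi^n))$ for large $n$. By continuity, $\Phi^n$ exists on $[0,T]$ with $N(\Phi^n)\lesssim\ep$ if $c_0$ is small. Along a subsequence, $\Phi^n$ converges weakly and $\p\Phi^n$ converges locally uniformly. The limit is the required solution.

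The functions $\p\Phi$ and $\p\Phi_t$ are bounded in $H^{1+s}$ and Lipschitz in $t$ with values in $H^1$. Hence they are H\"older continuous on $[0,T]\times\overline\D$. At fixed $t$ the equation is elliptic with H\"older coefficients, and Schauder theory gives the continuity of $\nabla^2\Phi$ away from the corner.
\end{proof}

By weak continuity, the bounds on $\Phi^{(k)}$, $k\le3$, hold at every time, and the equation then defines $\Phi^{(4)}\in L^2$ at that time. So Proposition \ref{exist} can be restarted at any time, and the pieces glue to an element of $X_T$.

\begin{proof}[Proof of Theorem \ref{local}]
Compatible data define a jet with $N\lesssim\ep$. Existence follows from Proposition \ref{exist}, and uniqueness from Lemma \ref{uniq} with $\ell=-1$.

For a right angle, we show that \eqref{H4} follows from $N(\Phi)\lesssim\ep$. Write the equation as
\[
(\Delta-a^{ij}\p_{ij})\Phi=\psi:=(1+a^{00})\Phi_{tt}+2a^{0i}\p_i\Phi_t .
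\]
The $a^{ij}$ are small multipliers on $L^2$ and $H^1$. By a Neumann series, Lemma \ref{ell}(iii) with $m=1$ holds for the operator on the left. Since $\|\psi\|_{H^1}\lesssim\ep$, we get $\|\nabla\Phi\|_{H^2}\lesssim\ep$. The equation for $\Phi_t$ has right side $\psi_t+a^{ij}_t\p_{ij}\Phi=O(\ep)$ in $H^1$, so $\|\nabla\Phi_t\|_{H^2}\lesssim\ep$. Now $a^{ij}$ and $\psi$ are $O(\ep)$ in $H^2$, and the case $m=2$ gives $\|\nabla\Phi\|_{H^3}\lesssim\ep$.
\end{proof}

\section{The nonlinear problem (II): the lower bound in Theorem \ref{main}}\label{s6}

From now on $\|\W\|\le\ep$ and $\tau=\ep\sqrt r$. For a function $U(\tau,\sigma,\theta)$, a direct computation gives
\begin{equation}\label{box}
\Box(r^{-1/2}U)=-\ep r^{-1}U_{\tau\sigma}-r^{-5/2}\big[\tfrac14(\tau\p_\tau-1)^2+\p_\theta^2\big]U .
\end{equation}
Together with \eqref{expand}, this leads to the profile equation
\begin{equation}\label{HJ}
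U_\tau+\tfrac\kappa2U_\sigma^2=0,\qquad U|_{\tau=0}=F .
\end{equation}
Its solution by characteristics is
\begin{equation}\label{char}
\sigma=y+\kappa\tau F_\sigma(y,\theta),\qquad U=F(y,\theta)+\tfrac\kappa2\tau F_\sigma(y,\theta)^2,\qquad U_\sigma=F_\sigma(y,\theta).
\end{equation}

For the upper bound we shall also need profiles that solve \eqref{HJ} only in part of their domain. Call a smooth function $U$ \emph{admissible} on $[0,\tau_1]$ if it is even and $2\omega$-periodic in $\theta$, vanishes for $\sigma\ge R$, equals $F$ at $\tau=0$, and satisfies $|\p_\tau^i\p_\sigma^j\p_\theta^lU|\lesssim\jb\sigma^{-1/2-j}$ for all $i,j,l$.

Let $\chi=\chi_1(r/t)\chi_1(t/4)$, where $\chi_1$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$.

\begin{prop}\label{long}
Let $U$ be admissible on $[0,\tau_1]$, let $T=\tau_1^2\ep^{-2}-R$, and put
\[
f=-\ep^2\Big[\chi r^{-1}\p_\sigma\big(U_\tau+\tfrac\kappa2U_\sigma^2\big)\Big]\circ\T^{-1}.
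\]
For small $\ep$, the equation $\N(\tilde\Phi)=f$ has a classical solution on $[0,T]$ with data $(\ep\phi_0,\ep\phi_1)$, which satisfies \eqref{bounds}. For fixed $\tau_0,L>0$,
\begin{equation}\label{e}
\int_{\tau_0^2\ep^{-2}}^Te(t)\,dt\to0,\qquad
e(t):=\sup_{|\sigma|\le L}\big|\p\tilde\Phi-\ep r^{-1/2}U_\sigma\,(-1,e_r)\big| .
\end{equation}
\end{prop}

\begin{proof}
Call a term \emph{acceptable} if it and its time derivatives up to order $3$ are $O(\ep^2\jb t^{-1})$ in $H^s$. Note that $\ep^3\jb t^{-1/2}\lesssim\ep^2\jb t^{-1}$ on $[0,T]$.

\textbf{Step 1: straight walls.} In $\Omega$ let
\[
\vp=u+\chi r^{-1/2}(U-F).
\]
This function satisfies the Neumann condition, and $\vp=S(r^{-1/2}q^{-1/2})$ in $\mathcal Z$. Together with \eqref{int}, this gives for $r\ge1$
\begin{equation}\label{phi}
|\p^\alpha\p\vp|\lesssim\jb t^{-1/2}\jb\sigma^{-3/2}.
\end{equation}
The second bound in \eqref{int} also holds for $\vp$. In the strips $\Sigma_i$, when $\p_z$ and $\p_t+\p_\xi$ are written in the coordinates $(r,\sigma,\theta)$, the coefficient of $\p_\sigma$ is $O(1/r)$. Therefore
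\begin{equation}\label{good}
|\p^\alpha\p_z\vp|+|\p^\alpha(\p_t+\p_\xi)\vp|\lesssim\jb t^{-3/2}\jb\sigma^{-1/2}\quad\text{in }\Sigma_i .
\end{equation}
In particular, these quantities are $O(\jb t^{-1})$ in $L^2(\Sigma_i)$.

Since $U-F=\ep S(r^{1/2}q^{-1/2})$, \eqref{box} and \eqref{wave} give in $\mathcal Z$
\[
\Box\vp=-\ep\chi r^{-1}U_{\tau\sigma}+\ep S(r^{-2}q^{-1/2}),\qquad
Q(\vp)=-\tfrac\kappa2\chi r^{-1}\p_\sigma(U_\sigma^2)+S(r^{-2}q^{-3}).
\]
Here the terms produced by the cutoff fit into the errors, because $q\approx r$ wherever $\chi\neq1$ in $\mathcal Z$. The cubic terms in \eqref{expand}, and the term $\ep^2\vp_t\Box\vp$, are $O(\ep^3\jb t^{-1})$ in $H^s$, as are their time derivatives. Outside $\mathcal Z$ we have $\vp=u$, and we use \eqref{int}. We conclude that $\N(\ep\vp)-f\circ\T$ is acceptable.

\textbf{Step 2: the boundary condition.} We identify functions on $\Omega$ and on $\D$ through $\T$, and let $\Psi_a$ be $\ep\vp$ regarded as a function on $\D$. In the strips, $\T$ changes each spatial derivative by $O(\ep)\p_z$. Near the corner, $\p\vp$ decays like $\jb t^{-2}$. By \eqref{good}, $\N(\Psi_a)-f$ is therefore still acceptable.

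On the wall in $\Sigma_i$, the normal derivative is proportional to $(1+\W_i'^2)\p_z-\W_i'\p_\xi$. This operator sends $\Psi_a$ to $-\ep\W_i'\vp_\xi$. Let $\beta(\xi)$ vanish for $\xi\le R+1$ and equal $1$ for $\xi\ge R+2$. In each strip set
\[
\psi=\ep h(z)\beta(\xi)\vp_\xi(t,\xi,0),\qquad \Psi_b=\W_i'(\xi)\psi ,
\]
and let $\Psi_b=0$ elsewhere. By \eqref{phi}, $\Psi_b$ and its time derivatives are $O(\ep^2\jb t^{-1/2})$ in $H^3$. The normal derivative of $\Psi_a+\Psi_b$ is $O(\ep^2\jb t^{-2})$ in $H^{1/2+s}$ near the corner. For $\xi\ge R+2$ it is proportional to $\ep\W_i'^3\vp_\xi$. Use Lemma \ref{ell}(i) to solve
\[
(1-\Delta)\Psi_c=0,\qquad \p_n\Psi_c=-\p_n(\Psi_a+\Psi_b).
\]
Then $\|\Psi_c^{(k)}\|_{H^{2+s}}\lesssim\ep^2\jb t^{-3/2}$. The function $\Psi=\Psi_a+\Psi_b+\Psi_c$ belongs to $C^\infty([0,T];H_N^{2+s})$ and satisfies
\[
N(\Psi)\lesssim\ep,\qquad b\lesssim\ep\jb t^{-1/2},\qquad \int_0^Tb\,dt\lesssim1 .
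\]
The nonlinear terms that contain $\Psi_b$ or $\Psi_c$ are $O(\ep^3\jb t^{-1/2})$. Hence $\R:=\N(\Psi)-f$ equals $\Box\Psi_b$ up to acceptable terms.

\textbf{Step 3: structure of the wall error.} Let $\Box_0=\p_t^2-\p_\xi^2-\p_z^2$. The difference $(\Box-\Box_0)\Psi_b$ is $O(\ep^3\jb t^{-1/2})$. Since $\W_i$ does not depend on $t$,
\[
\Psi_b=(\p_t+\p_\xi)(\W_i\psi)-\W_i\,(\p_t+\p_\xi)\psi .
\]
By \eqref{good}, $\Box_0$ applied to the last term is acceptable. Define
\[
g^0=\Box_0(\W_i\psi),\qquad \mathbf g=g^0\,\p_\xi\T .
\]
The field $\p_\xi\T$ is tangent to the wall, has divergence $O(\ep)$, and equals $e_r+O(\ep+1/r)$. The vector $g$ is supported in the strips, where $|g^{(k)}|\lesssim\ep^2\jb t^{-1/2}\jb\sigma^{-3/2}$. It follows that $\R=\R_0+\p_\alpha g^\alpha$ with $\R_0$ acceptable, and that
\begin{gather*}
\|\R\|_Y+\|g^{(k)}\|_{L^2}\lesssim\ep^2\jb t^{-1/2},\qquad
\|(g^0-e_r\cdot\mathbf g)^{(k)}\|_{L^2}\lesssim\ep^2\jb t^{-1},\\
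\|\jb\sigma g^{(k)}\|_{L^2}^2\lesssim\ep^4\jb t^{-1}\log(2+t).
\end{gather*}
So the contribution of $\R$ to $\eta$ in Proposition \ref{energy} is $O(\ep^2|\log\ep|)$.

\textbf{Step 4: the exact solution.} We have $\|f^{(k)}\|_{H^s}\lesssim\ep^2$, and $f=0$ for $t\le1$. Proposition \ref{exist} gives $\tilde\Phi$ on $[0,1]$. Put $w=\tilde\Phi-\Psi$. For small $t$, both $\tilde\Phi$ and $\Psi=\ep u\circ\T^{-1}$ vanish near the walls, and $\tilde\Phi$ is the smooth solution of the Cauchy problem. Thus $N(w)$ is continuous at $t=0$ and is $O(\ep^2)$ there.

Suppose that $\tilde\Phi$ exists on $[0,T']$, $T'\le T$, with
\begin{equation}\label{ind}
N(\tilde\Phi)\le C_2\ep,\qquad \int_0^{T'}M(w)\,dt\le1 .
\end{equation}
This holds for $T'=1$ if $C_2$ is large. Proposition \ref{energy} gives $N(w)\le A:=C\ep^2|\log\ep|$. In particular, $N(\tilde\Phi)\le C_1\ep$ with $C_1$ independent of $C_2$ and $T'$. By \eqref{prod},
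\[
\|\Box w\|_{L^2}\lesssim\ep A+\ep^2\jb t^{-1/2}\lesssim\ep^{1/2}A\qquad(t\ge1/\ep).
\]
Lemma \ref{gain} now yields
\begin{equation}\label{M}
\int_0^{T'}M(w)\,dt\lesssim\ep^\vartheta|\log\ep| .
\end{equation}
Proposition \ref{exist} continues $\tilde\Phi$ to $\min\{T'+1,T\}$ with $N(\tilde\Phi)\le CC_1\ep$, and this adds $O(\ep)$ to the integral. If $C_2\ge CC_1$ and $\ep$ is small, \eqref{ind} holds on the longer interval. By induction we reach $T$.

The bounds on $\Psi$ and $N(w)$ give \eqref{bounds}. For $t\ge\tau_0^2\ep^{-2}$, the construction gives $e\lesssim\ep^3+M(w)$, so \eqref{e} follows from \eqref{M}.
\end{proof}

If $\tau_1<\tau_*$, then $1+\kappa\tau F_{\sigma\sigma}$ is bounded below by a positive constant for $\tau\le\tau_1$. By \eqref{wave}, the function \eqref{char} is then admissible, and $f=0$. This proves \eqref{bounds} and $\liminf\ep\sqrt{T_\ep}\ge\tau_*$. The estimate \eqref{H4} follows as in Section \ref{s5}.

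\section{The nonlinear problem (III): the upper bound in Theorem \ref{main}}\label{s7}

Suppose that $\limsup\ep\sqrt{T_\ep}>\tau_*$. By Sard's theorem we can choose $\tau_1>\tau_*$ such that $-1/(\kappa\tau_1)$ is a regular value of $F_{\sigma\sigma}$ and such that, along a sequence $\ep\to0$, classical solutions $\Phi$ exist on $[0,\tau_1^2\ep^{-2}]$. Let $T=\tau_1^2\ep^{-2}-R$.

\subsection{The front branch of the profile}
Let $(y_1,\theta_1)$ be a point with largest $y$ in the nonempty compact set $\{1+\kappa\tau_1F_{\sigma\sigma}(y,\theta)\le0\}$. By symmetry we may take $\theta_1\in[0,\omega]$. The function $1+\kappa\tau_1F_{\sigma\sigma}$ is positive for $y>y_1$ and vanishes at $(y_1,\theta_1)$. Its $\theta$-derivative therefore vanishes at that point, and by the choice of $\tau_1$ we have $F_{\sigma\sigma\sigma}(y_1,\theta_1)>0$.

Formula \eqref{char} defines a smooth solution $U$ of \eqref{HJ} for $\tau<\tau_*$, and also on the region swept by the characteristics with $y>y_1$ and $\tau\le\tau_1$. On the characteristic with label $y$, it equals
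\[
\mathcal A(\tau,\sigma,\theta;y)=F(y,\theta)+\frac{(\sigma-y)^2}{2\kappa\tau}.
\]
At the endpoint $(\tau_1,\sigma_1,\theta_1)$ of the characteristic from $(y_1,\theta_1)$, we have $\mathcal A_y=\mathcal A_{yy}=0<\mathcal A_{yyy}$ at $y=y_1$. So some $y_0<y_1$ gives a strictly smaller value of $\mathcal A$ than $y_1$ does. By continuity, there is a nearby point $(\tau_2,\sigma_2,\theta_2)$, with $\tau_*<\tau_2<\tau_1$, $0<\theta_2<\omega$ and label $y_2\in(y_1,R)$, such that
\begin{equation}\label{contra}
U(\tau_2,\sigma_2,\theta_2)>F(y_0,\theta_2)+\frac{(\sigma_2-y_0)^2}{2\kappa\tau_2}.
\end{equation}

\subsection{A classical solution follows the front branch}
Choose an affine increasing function $m:[0,\tau_1]\to(y_1,y_2)$, and put
\[
\mathcal Y(\tau,\theta)=m(\tau)+\kappa\tau F_\sigma(m(\tau),\theta)<R .
\]
Extend $\mathcal Y$ to be constant in $\tau$ beyond $\tau_1$. On $\sigma=\mathcal Y$, for $\tau\le\tau_1$,
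\begin{equation}\label{fast}
\mathcal Y_\tau-\kappa U_\sigma=m'(\tau)\big(1+\kappa\tau F_{\sigma\sigma}(m(\tau),\theta)\big)\ge c_1>0 .
\end{equation}

Let $\tau_0=\tau_*/4$. Take a cutoff $\beta_0(\tau)$ equal to $1$ for $\tau\le2\tau_0$ and to $0$ for $\tau\ge3\tau_0$. Take a cutoff $\beta_1(y)$ supported in $y>y_1$ and equal to $1$ near $[m(0),\infty)$. Then $\hat U=(\beta_0+(1-\beta_0)\beta_1)U$, extended by zero, is admissible on $[0,\tau_1]$. Let $\tilde\Phi$ be the solution given by Proposition \ref{long} for $\hat U$. Its source $f$ vanishes for $t\le t_0:=\tau_0^2\ep^{-2}$ and for $\sigma\ge\mathcal Y$. By Lemma \ref{uniq}, $\Phi=\tilde\Phi$ for $t\le t_0$.

Take $L>\sup|\mathcal Y|+R+1$ in \eqref{e}. For $t_0\le t\le T$ let
\[
\ell=\mathcal Y(\ep\sqrt r,\theta)-r+t+C_3\int_{t_0}^te .
\]
On $\{\ell=0\}$ we have $r\approx\ep^{-2}$ and $\sigma=\mathcal Y+o(1)$. With $\delta=\ep r^{-1/2}$, and up to errors $O(e+\ep^4)$,
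\[
|\nabla\ell|=1-\tfrac\delta2\mathcal Y_\tau,\qquad
\nabla\tilde\Phi\cdot\nabla\ell=-\delta U_\sigma,\qquad
\tilde c=1+\tfrac{\gamma-1}2\delta U_\sigma .
\]
Consequently
\[
\ell_t+\nabla\tilde\Phi\cdot\nabla\ell-\tilde c\,|\nabla\ell|=C_3e+\tfrac\delta2(\mathcal Y_\tau-\kappa U_\sigma)+O(e+\ep^4).
\]
By \eqref{fast}, this is positive if $C_3$ is large and $\ep$ is small. Lemma \ref{uniq} gives $\Phi=\tilde\Phi$ on $\{\ell\le0\}$.

Write $\rho=1+\delta\varrho^\ep$, and regard $\varrho^\ep$ as a function of $(\tau,\sigma,\theta)$ in $\mathcal O=(0,\tau_1)\times\mathbb R\times(0,\omega)$. It is defined on any compact subset of $\mathcal O$ once $\ep$ is small. Since $d\tau\approx\ep^2dt$ at fixed $\sigma$, \eqref{e} and Bernoulli's law yield
\begin{equation}\label{front}
\varrho^\ep\to U_\sigma\quad\text{in }L^1_{\rm loc}\big(\{\tau<\tau_0\}\cup\{\sigma>\mathcal Y\}\big).
\end{equation}

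\subsection{The scaling limit is a subsolution}
Put
\[
\mathbf m=\rho\nabla\Phi,\qquad \mathcal P(\rho)=\frac{\rho^\gamma-1}\gamma-(\rho-1),\qquad
\Pi=\frac{\mathbf m\otimes\mathbf m}\rho+\mathcal P(\rho)I .
\]
The function $\mathcal P$ is convex, with $\mathcal P(1)=\mathcal P'(1)=0$ and $\mathcal P''(1)=\gamma-1$. A classical solution conserves mass and momentum, so
\begin{equation}\label{light}
\rho_t+\operatorname{div}\mathbf m=0,\qquad \Box\rho=\p_i\p_j\Pi_{ij}.
\end{equation}
It also conserves the energy $\int\frac{|\mathbf m|^2}{2\rho}+\frac{\mathcal P(\rho)}{\gamma-1}$. Hence $\int_0^T\!\int_\D|\Pi|\lesssim\ep^2T\lesssim1$.

Write $\mathbf m=\delta\mathbf j^\ep$ and $\Pi=\delta^2\Lambda^\ep$. Since $\delta^2dx\,dt=2\tau\,d\tau\,d\sigma\,d\theta$, the family $\Lambda^\ep$ is bounded in $L^1_{\rm loc}(\mathcal O)$. For fixed $\lambda\in\mathbb R$ and any component $j^\ep$ of $\mathbf j^\ep$, convexity gives
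\begin{equation}\label{convex}
\frac{(j^\ep)^2}\rho\ge2\lambda j^\ep-\lambda^2(1+\delta\varrho^\ep),\qquad
\frac{\mathcal P(\rho)}{\delta^2}\ge(\gamma-1)\Big(\lambda\varrho^\ep-\frac{\lambda^2}2\Big)-o(1)(1+|\varrho^\ep|).
\end{equation}
The second inequality comes from the tangent line to $\mathcal P$ at $1+\delta\lambda$. The choices $\lambda=\pm1$ show that $\varrho^\ep$ and $\mathbf j^\ep$ are bounded in $L^1_{\rm loc}$ too. Along a subsequence, $\varrho^\ep$ and the radial components $j^\ep_r$ and $\Lambda^\ep_{rr}$ converge to Radon measures $\varrho$, $j$ and $\Lambda$ on $\mathcal O$. These measures vanish for $\sigma>R$.

In the variables $(\tau,\sigma,\theta)$,
\[
\p_t=-\p_\sigma,\qquad \nabla=e_r\p_\sigma+\ep^2\tau^{-2}\big(\tfrac12e_r\tau\p_\tau+e_\theta\p_\theta\big).
\]
Divide the two equations \eqref{light} by $\delta$ and $\delta^2$ respectively, use \eqref{box}, and pass to the limit in distributions. We obtain $\p_\sigma(j-\varrho)=0$ and $\p_\sigma(\varrho_\tau+\Lambda_\sigma)=0$. Let $\bar U$ be the primitive of $\varrho$ in $\sigma$ that vanishes for $\sigma>R$. Then $j=\varrho$ and $\bar U_\tau=-\Lambda$. Adding the inequalities \eqref{convex} gives $\Lambda\ge\kappa\lambda\varrho-\frac\kappa2\lambda^2$. Therefore
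\begin{equation}\label{sub}
\bar U_\tau+\kappa\lambda\bar U_\sigma\le\tfrac\kappa2\lambda^2\quad\text{in }\mathcal O,\ \text{for every }\lambda\in\mathbb R .
\end{equation}

Take $\lambda=(\sigma_2-y_0)/(\kappa\tau_2)$. Mollify \eqref{sub}, and integrate it along the segment $\sigma=y_0+\kappa\lambda\tau$, $\theta=\theta_2$, from $\tau'\in(0,\tau_0)$ to $\tau_2$. By \eqref{front}, $\bar U$ equals the smooth function $U$ near both endpoints. Removing the mollifier and letting $\tau'\to0$, we find
\[
U(\tau_2,\sigma_2,\theta_2)\le F(y_0,\theta_2)+\tfrac\kappa2\lambda^2\tau_2 .
\]
This contradicts \eqref{contra} and completes the proof of Theorem \ref{main}. \qed

\section{Re-entrant corners: proof of Theorem \ref{reflex}}\label{s8}

Suppose that solutions with the stated bounds exist on $[0,T_1]$ along a sequence $\ep\to0$. They are compactly supported by Lemma \ref{uniq}. Apply \eqref{id}, as in that lemma, to $\Phi$ and to $\Phi(t+d)-\Phi(t)$, and let $d\to0$. This gives
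\[
\|\p\Phi\|_{L^2}+\|\p\Phi_t\|_{L^2}\le C(B,T_1)\,\ep .
\]

Let $\zeta$ be a radial cutoff that vanishes near the corner. Since the walls are straight, integration by parts produces no boundary term, and
\[
\int\zeta^2|\nabla^2\Phi|^2\le2\int\zeta^2|\Delta\Phi|^2+C\int|\nabla\zeta|^2|\nabla\Phi|^2 .
\]
For small $\delta_0$, the equation gives $|\Delta\Phi|\le C|\p\Phi_t|+\frac14|\nabla^2\Phi|$. We can let $\zeta\to1$ with $\int|\nabla\zeta|^2\to0$, and $\nabla\Phi$ is bounded. Hence $\|\p^2\Phi\|_{L^2}\le C(B,T_1)\ep$. The nonlinear term in \eqref{N} is thus $O(\ep^2)$ in $L^1$, and $\Phi/\ep$ converges weakly in $H^2((0,T_1)\times\Omega)$ to the solution $u$ of \eqref{lin}.

Since $\nu<1$, we have $Z\in L^2(\Omega)$. Also $\Delta Z=Z$, $\p_nZ=0$ and $\int_0^\omega Z\,d\theta=0$. In Green's formula on $\{r>r_0\}$, we may therefore replace $\Phi$ by $\Phi-\Phi(t,0)$ on the arc $r=r_0$. The contribution of this arc is then $O(r_0^{1-\nu})$, because $\nabla\Phi$ is bounded. So $\int Z\Delta\Phi=\int Z\Phi$, and the same identity holds for $u$.

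The function $\psi(t)=\int Zu$ thus satisfies $\psi''=\psi$ on $[0,T_1]$. By conservation of the linear energy,
\[
e^{T_1}\Big|\int(\phi_0+\phi_1)Z\Big|=|\psi(T_1)+\psi'(T_1)|\le C(1+T_1),
\]
where $C$ depends only on $\phi_0$, $\phi_1$ and $\omega$. This is false for large $T_1$. \qed

\end{document}
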